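\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf b}
\newcommand{\dd}{\mathbf d}
\newcommand{\nn}{\mathbf n}
\newcommand{\zero}{\mathbf 0}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Alt}{\bigwedge\nolimits}
\newcommand{\ol}{\overline}

\title{Sharp Bounds for Syzygies under Semi-Ample Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

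\begin{document}

\begin{abstract}
We prove vanishing theorems for the syzygies of $\P^{n_1}\times\P^{n_2}$ embedded by $\O(d_1,d_2)$, in characteristic zero, as $d_1/d_2\to\infty$. They give the exact leading term of the number of zeros at the end of row $q<n_1$ of the Betti table. For $d_2$ larger than a constant, they do the same for the beginning of row $q>n_2$. In this regime the upper bound in Bruce's non-vanishing theorem is asymptotically sharp, as she predicted. Her lower bound is too large by a factor of order $d_2$, and we replace it by an asymptotically sharp one.
\end{abstract}

\maketitle
\setcounter{section}{1}

This paper is about where the rows of a Betti table begin and end when the embedding line bundle grows in a semi-ample direction. Bruce \cite{Bruce} showed that, for a product of two projective spaces, each row contains a long run of non-zero entries. We lengthen that run and prove vanishing theorems that match the new run to leading order.

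Fix $\nn=(n_1,n_2)\in\Z^2_{\geq1}$ and $\bb=(b_1,b_2)\in\Z^2_{\geq0}$. The bundle $\O(\dd)=\O(d_1,d_2)$ embeds $\P^{\nn}=\P^{n_1}\times\P^{n_2}$ in $\P^r$, where $r=\binom{d_1+n_1}{n_1}\binom{d_2+n_2}{n_2}-1$. If $R$ is the coordinate ring of $\P^r$, put
\[
K_{p,q}(\nn,\bb;\dd)=\operatorname{Tor}^R_p\Big(\bigoplus_kH^0(\P^{\nn},\O(\bb+k\dd)),\,\K\Big)_{p+q}.
\]
As in \cite{Bruce}, we always assume
\begin{equation}\label{eq:standing}
1\leq q\leq|\nn|=n_1+n_2,\qquad d_1>q+b_1,\qquad d_2>q+b_2.
\end{equation}
Let $p^-_q$ and $p^+_q$ be the smallest and the largest $p$ with $K_{p,q}(\nn,\bb;\dd)\neq0$.

\begin{question}
How do $p_q^-$ and $r-p_q^+$ grow when $d_1\to\infty$ and $d_2$ is fixed, or grows more slowly than $d_1$?
\end{question}

Under a Cohen--Macaulay condition on $\bb$, Bruce's main theorem gives $K_{p,q}(\nn,\bb;\dd)\neq0$ for
\begin{equation}\label{eq:bruce}
\min\left\{\binom{d_1+i}{i}\binom{d_2+j}{j}\right\}-(q+2)\leq p\leq r-\min\left\{\binom{d_1+n_1-i}{n_1-i}\binom{d_2+n_2-j}{n_2-j}\right\}-(|\nn|+1).
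\end{equation}
Here and below, minima run over $i+j=q$ with $0\leq i\leq n_1$ and $0\leq j\leq n_2$. She predicted that the upper bound is asymptotically sharp.

In the ample setting, Ein and Lazarsfeld \cite{EL12} and Park \cite{Park1,Park2} found the orders of growth of both ends of each row. Park's vanishing theorem \cite[Theorem~1.2]{Park1} applies to $\P^{\nn}$, but its range is of order $\min\{d_1,d_2\}^{q-1}$ and does not grow when $d_2$ is fixed. The last row $q=|\nn|$ is understood through duality; see \cite{Green,Lemmens}.

Our main result is a vanishing theorem whose range does grow with $d_1$. Set
\[
N=\binom{d_2+n_2}{n_2},\qquad \gamma=\binom{d_2+n_2}{n_2}-\binom{d_2-b_2-1}{n_2},
\]
with one exception: if $n_2=1$ and $q\leq n_1$, set $\gamma=\min\{b_2+2,\,b_1+q+1\}$. The two definitions of $\gamma$ agree when $\bb=\zero$. Note that $N$ has order $d_2^{n_2}$, while $\gamma$ has order $d_2^{n_2-1}$.

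\begin{theoremalpha}\label{thm:van}
Suppose $\operatorname{char}\K=0$. There is an integer $C=C(\nn,\bb)$ such that the following hold whenever $d_1\geq Cd_2$.
\begin{enumerate}
\item If $q<n_1$, then $K_{p,q}(\nn,\bb;\dd)=0$ for $\displaystyle p>r-N\binom{d_1-C}{n_1-q}$.
\item If $q>n_2$ and $d_2\geq C$, then $K_{p,q}(\nn,\bb;\dd)=0$ for $\displaystyle p<\gamma\binom{d_1-Cd_2}{q-n_2}-q$.
\end{enumerate}
\end{theoremalpha}

The matching non-vanishing theorem holds over any field and needs no Cohen--Macaulay hypothesis. Let
\begin{align*}
\alpha_{i,j}&=\binom{d_1+i}{i}\binom{d_2+j}{j}-\binom{d_1-b_1-1}{i}\binom{d_2-b_2-1}{j}-q,\\
\beta_{i,j}&=\binom{d_1+n_1-i}{n_1-i}\binom{d_2+n_2-j}{n_2-j}-\binom{n_1+b_1}{n_1-i}\binom{n_2+b_2}{n_2-j}+q.
\end{align*}

\begin{theoremalpha}\label{thm:nonvan}
We have $K_{p,q}(\nn,\bb;\dd)\neq0$ for all $p$ with $\min\{\alpha_{i,j}\}\leq p\leq r-\min\{\beta_{i,j}\}$.
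\end{theoremalpha}

This interval contains \eqref{eq:bruce} once $d_1\geq q+b_1+2$ and $d_2\geq q+b_2+2$. It is the analogue for products of the Veronese range in \cite{EL12,EEL}. Together the two theorems give the following.

\begin{corollaryalpha}\label{cor:main}
Under the hypotheses of parts (1) and (2) of Theorem~\ref{thm:van}, respectively,
\[
r-p_q^+=\frac{N\,d_1^{\,n_1-q}}{(n_1-q)!}\left(1+O\Big(\frac1{d_1}\Big)\right),\qquad
p_q^-=\frac{\gamma\,d_1^{\,q-n_2}}{(q-n_2)!}\left(1+O\Big(\frac{d_2}{d_1}\Big)\right).
\]
The implied constants depend only on $\nn$ and $\bb$.
\end{corollaryalpha}

The first formula confirms Bruce's prediction for every fixed $d_2$ allowed by \eqref{eq:standing}. The second shows that the lower bound in \eqref{eq:bruce} exceeds the truth by a factor asymptotic to $N/\gamma$.

\begin{example}
Take $\nn=(4,2)$, $\bb=\zero$ and $q=3$. Then $N=\binom{d_2+2}{2}$ and $\gamma=3d_2$. For $d_2\geq C$ and $d_1\geq Cd_2$ we get
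\[
p_3^-=3d_1d_2+O(d_2^2),\qquad p_3^+=r-\binom{d_2+2}{2}d_1+O(d_2^2).
\]
The results of \cite{Park1} and \cite{Bruce} place $p_3^-$ only between $d_2^2/48$ and about $\binom{d_2+2}{2}d_1$.
\end{example}

By Theorem~\ref{thm:nonvan}, the quantities $p_q^-$ for $q\leq n_2$ and $r-p_q^+$ for $q\geq n_1$ stay bounded when $d_2$ is fixed. They are inherited from the second factor. Let $v_j^-$ and $v_j^+$ be the smallest and the largest $p$ with $K_{p,j}(\P^{n_2},\O(b_2);\O(d_2))\neq0$.

\begin{theoremalpha}\label{thm:bounded}
Suppose $\operatorname{char}\K=0$, fix $d_2$, and let $d_1\gg0$. If $2\leq q\leq n_2$, then $p_q^-=v_q^-$. If $q\geq n_1$, then $r-p_q^+=n_1+N-1-v^+_{q-n_1}$.
\end{theoremalpha}

The proof of Theorem~\ref{thm:van} imitates Castelnuovo's way of bounding a Hilbert function by summing over hyperplane sections. Multiplication by a linear form filters the kernel bundle of $\O(d_1,d_2)$. The leading term of a syzygy then involves a part in degree $(d_1-1,d_2)$ and a part on the hyperplane. The difficulty is that the entire leading term might be supported on the hyperplane. We exclude this by letting the hyperplane move and comparing slopes on the dual projective space. This yields a recursion in $d_1$ which loses nothing in the leading coefficient.

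We expect the interval in Theorem~\ref{thm:nonvan} to be exact in characteristic zero, but we do not prove this. By Theorem~\ref{thm:bounded}, exactness would imply the conjecture of Ein and Lazarsfeld on Veronese syzygies \cite[Conjecture~2.3]{EL16}. We also do not know whether the hypothesis $d_2\geq C$ in Theorem~\ref{thm:van}(2) is needed, and we do not treat vanishing for comparable $d_1$ and $d_2$.

Kernel bundles are reviewed in \S\ref{sec:setup}, and Theorem~\ref{thm:nonvan} is proved in \S\ref{sec:nonvan}. The moving hyperplane and some rough vanishing bounds appear in \S\ref{sec:moving}. We establish the recursion in \S\ref{sec:key} and deduce the remaining results in \S\ref{sec:proofs}.

\section*{Notation}
Betti numbers do not change under field extension, so we take $\K$ algebraically closed. From \S\ref{sec:moving} on it has characteristic zero, and we use freely that exterior powers are direct summands of tensor powers. For $x\in\Z$ we set $\binom x0=1$, and $\binom xk=0$ if $k\geq1$ and $x<k$. Then $\binom xk$ is non-decreasing in $x$, and
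\begin{equation}\label{eq:pascal}
\binom xk\leq\binom{x-1}{k}+\binom{x+1}{k-1}\qquad(k\geq1).
\end{equation}
Finally, $\nu=\max\{n_1,n_2\}$ and $c=\nu^{-|\nn|}$.

\section{Background and Set Up}\label{sec:setup}

For the inductions we work on $X=P\times Y$, where $P=\P^n$ with $0\leq n\leq n_1$, and $Y=\P^f$. There are two settings:
\[
(f,e,b)=(n_2,d_2,b_2)\qquad\text{or}\qquad(f,e,b)=(0,1,0).
\]
In the second, $Y$ is a point. For $d\geq1$ let $L_d=\O_X(d,e)$ and $V_d=H^0(X,L_d)$, and let $M_d$ be the kernel of $V_d\otimes\O_X\to L_d$. Put $Q_{m,d}=\Alt^{m-1}M_d\otimes L_d$, with $Q_{0,d}=0$. There are exact sequences
\begin{equation}\label{eq:Q}
0\to\Alt^mM_d\to\Alt^mV_d\otimes\O_X\to Q_{m,d}\to0.
\end{equation}
Take $X=\P^{\nn}$ and $d=d_1$. The bundles $\O(\bb+k\dd)$ with $k\geq0$ have no higher cohomology. The standard description of Koszul cohomology \cite[\S3]{EL12} and Serre duality therefore give
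\begin{align}
K_{p,q}(\nn,\bb;\dd)&\cong H^q\big(X,\Alt^{p+q}M_d\otimes\O(\bb)\big),\label{eq:K}\\
K_{p,q}(\nn,\bb;\dd)^*&\cong H^{|\nn|-q}\big(X,Q_{r+1-p-q,d}\otimes\O(t_1,t_2)\big),\qquad t_i=-n_i-1-b_i.\label{eq:dual}
\end{align}

Let $M^P_d$ and $M^Y$ be the kernel bundles of $\O_P(d)$ and $\O_Y(e)$, and let $W=H^0(\O_Y(e))$. Evaluating on one factor at a time gives exact sequences
\begin{gather}
0\to(M_d^P\otimes W)\boxtimes\O_Y\to M_d\to\O_P(d)\boxtimes M^Y\to0,\label{eq:first}\\
0\to\O_P\boxtimes\big(H^0(\O_P(d))\otimes M^Y\big)\to M_d\to M_d^P\boxtimes\O_Y(e)\to0.\label{eq:second}
\end{gather}
Sequence \eqref{eq:first} splits on each fiber $\{x\}\times Y$. As in Park's argument \cite{Park1}, we combine the induced filtrations of tensor and exterior powers with the K\"unneth formula.

We need three known facts about projective space.
\begin{itemize}
\item[(F1)] A tensor product of an $a$-regular and an $a'$-regular vector bundle is $(a+a')$-regular \cite[Proposition~1.8.9]{Laz}. Each $M_d^P$ is $1$-regular, by its defining sequence.
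\item[(F2)] In characteristic zero, the kernel bundle of $\O(d)$ is slope semistable for $d\geq1$ \cite[\S2]{Flenner}, and tensor products of slope semistable bundles are slope semistable \cite[Theorem~3.1.4]{HL}.
\item[(F3)] If $H^{n_2}\big(\P^{n_2},\Alt^uM^Y(b_2)\big)\neq0$, then $u\geq N-\binom{d_2-b_2-1}{n_2}$.
\end{itemize}
For (F3), the group is dual to $K_{N-1-u,0}(\P^{n_2},B;\O(d_2))$ with $B=\O(d_2-b_2-n_2-1)$. Green's vanishing theorem \cite[Theorem~3.a.1]{Green} says that this $K_{p,0}$ is zero for $p\geq h^0(B)$.

\section{Non-Vanishing via Complementary Faces}\label{sec:nonvan}

We push a class forward from one coordinate subvariety and detect it on a complementary one. This is a variant of the secant constructions in \cite{OP,EL12}.

\begin{proof}[Proof of Theorem~\ref{thm:nonvan}]
Write $X=\P^{\nn}$, $L=L_{d_1}$, $V=V_{d_1}$ and $M=M_{d_1}$. Fix $i+j=q$ and consider
\[
\Lambda=\{x_{i+1}=\dots=x_{n_1}=y_{j+1}=\dots=y_{n_2}=0\},\qquad
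\Gamma=\{x_1=\dots=x_i=y_1=\dots=y_j=0\}.
\]
They meet transversally in a single point $o$.

For a vector bundle $E$, the Koszul resolution of $\O_\Gamma$ gives a map $H^0(\Gamma,E(i,j))\to H^q(X,E)$. This resolution restricts to the Koszul resolution of $o$ in $\Lambda$. So the composite to $H^q(\Lambda,E)$ factors through the fiber $E_o$. By Serre duality, the resulting map $E_o\to H^q(\Lambda,E)$ is a non-zero multiple of the transpose of evaluation at $o$. Hence $H^q(X,E)\neq0$ if there are sections
\begin{equation}\label{eq:pair}
\zeta\in H^0(\Gamma,E(i,j)),\quad\sigma\in H^0(\Lambda,E^*\otimes K_\Lambda)\quad\text{with}\quad\langle\sigma(o),\zeta(o)\rangle\neq0.
\end{equation}
We construct such sections for $E=\Alt^mM\otimes\O(\bb)$.

Let $A\subset V$ consist of the sections whose restriction to $\Gamma$ is divisible by $x_0^{d_1-b_1-i}y_0^{d_2-b_2-j}$. Division gives a surjection $A\otimes\O_\Gamma\to\O_\Gamma(b_1+i,b_2+j)$. Its kernel $F$ is a subbundle of $M|_\Gamma$ of rank $m_1=r-\beta_{i,j}+q$. The inclusion of $\det F$ defines
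\[
\zeta_0\in H^0\big(\Gamma,\Alt^{m_1}M\otimes\O(b_1+i,b_2+j)\big).
\]

Let $A'\subset V$ consist of the sections whose restriction to $\Lambda$ is divisible by $x_0^{b_1+i+1}y_0^{b_2+j+1}$. By \eqref{eq:standing}, division gives a surjection $A'\otimes\O_\Lambda\to L\otimes K_\Lambda(-\bb)$. Its kernel $F'$ is a subbundle of $M|_\Lambda$. The quotient $M|_\Lambda/F'$ has rank $m_0=\alpha_{i,j}+q$ and determinant $K_\Lambda(-\bb)$. The quotient map therefore defines
\[
\sigma_0\in H^0\big(\Lambda,\Alt^{m_0}M^*\otimes K_\Lambda(-\bb)\big).
\]

Every monomial other than $x_0^{d_1}y_0^{d_2}$ vanishes on $\Gamma$ or on $\Lambda$, so $F_o+F'_o=M_o$. Thus $m_0\leq m_1$, and the contraction of $\zeta_0(o)$ with $\sigma_0(o)$ is non-zero. Given $m_0\leq m\leq m_1$, we can then choose $\xi\in\Alt^{m-m_0}V^*$ and $\eta\in\Alt^{m_1-m}V^*$ with
\[
\langle\sigma_0(o)\wedge\xi\wedge\eta,\ \zeta_0(o)\rangle\neq0.
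\]
Let $\sigma=\sigma_0\wedge\xi$, and let $\zeta$ be the contraction of $\zeta_0$ with $\eta$. These satisfy \eqref{eq:pair}. By \eqref{eq:K}, we get $K_{p,q}(\nn,\bb;\dd)\neq0$ for $\alpha_{i,j}\leq p\leq r-\beta_{i,j}$.

It remains to see that any two of these intervals meet. If $(i',j')\neq(i,j)$ and $i'+j'=q$, then $i<i'$ or $j<j'$. So $X$ has disjoint coordinate subvarieties $\P^i\times\P^j$ and $\P^{n_1-i'}\times\P^{n_2-j'}$. No monomial of $V$ is non-zero on both, and hence
\[
\alpha_{i,j}+q\leq h^0(\P^i\times\P^j,L)\leq r+1-h^0(\P^{n_1-i'}\times\P^{n_2-j'},L)\leq r-\beta_{i',j'}+q.\qedhere
\]
\end{proof}

\section{Vanishing via a Moving Hyperplane}\label{sec:moving}

Let $n\geq1$ and $U=H^0(\O_P(1))$. The space $\check P$ of hyperplanes $H\subset P$ carries the sequence
\[
0\to\O_{\check P}(-1)\to U\otimes\O_{\check P}\to\mathcal T\to0,
\]
where $\mathcal T$ has fiber $H^0(\O_H(1))$. By (F2), $\mathcal T$ is semistable of slope $1/n$.

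Let $\pi\colon X\times\check P\to\check P$ be the projection. Let $\cH\subset X\times\check P$ be the divisor with fibers $\ol X=H\times Y$, so that $\O(\cH)=\O_X(1,0)\boxtimes\O_{\check P}(1)$. We write $\ol V_d$, $\ol M_d$ and $\ol Q_{m,d}$ for the objects of \S\ref{sec:setup} on $\ol X$, and also for the bundles they form as $H$ varies. Thus $\ol V_d$ is a bundle on $\check P$, and the other two are bundles on $\cH$. Pullbacks are omitted from the notation.

All sheaves we consider on $X\times\check P$ are $\mathrm{GL}(U)$-equivariant. Since $\check P$ is homogeneous, their higher direct images under $\pi$ are locally free and commute with base change.

\begin{lemma}\label{lem:moving}
Let $\delta_1,\dots,\delta_m\geq\delta\geq1$ and $t\geq0$. On $\cH$ let $\cF=\cF_1\otimes\dots\otimes\cF_m\otimes\O_X(t,t')$, where each $\cF_i$ is either $M_{\delta_i}|_{\cH}$ or $\ol M_{\delta_i}$. Suppose there is a non-zero map $R^j\pi_*\cF\to\O_{\check P}(w)$. Then there is a subset $I\subset\{1,\dots,m\}$ such that
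\[
|I|\leq\frac{n(m+w)}{\delta}\qquad\text{and}\qquad H^j\Big(\ol X,\bigotimes_{i\in I}\ol M_{\delta_i}\otimes\O(t,t')\Big)\neq0.
\]
\end{lemma}

\begin{proof}
On $\cH$ there are exact sequences
\begin{equation}\label{eq:restrict}
0\to H^0(\O_X(d-1,e))\otimes\O_{\check P}(-1)\to M_d|_{\cH}\to\ol M_d\to0,
\end{equation}
and these split on each fiber of $\pi$. Therefore $R^j\pi_*\cF$ has a filtration whose quotients are bundles of the form
\[
\mathcal G_I\otimes\O_{\check P}(|I|-m),\qquad\mathcal G_I=R^j\pi_*\Big(\bigotimes_{i\in I}\ol M_{\delta_i}\otimes\O_X(t,t')\Big).
\]
One of these quotients has a non-zero map to $\O_{\check P}(w)$.

The bundle $\mathcal G_I$ is associated to $\mathcal T$ by a representation of $\mathrm{GL}_n$ on which scalars act with weight $\lambda=t+\sum_{i\in I}\delta_i$. So it is a sum of direct summands of bundles $\mathcal T^{\otimes a}\otimes(\mathcal T^*)^{\otimes a'}$ with $a-a'=\lambda$. By (F2) it is semistable of slope $\lambda/n$. Hence $\delta|I|\leq\lambda\leq n(m+w)$.
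\end{proof}

The next two lemmas are versions of \cite[Theorem~1.2]{Park1} for tensor products with unequal degrees. The induction on dimension is Park's, with Lemma~\ref{lem:moving} replacing his cover $\P^{n-1}\times\P^1\to\P^n$.

\begin{lemma}\label{lem:roughP}
Let $n\leq\nu$, $j\geq1$, $t\geq0$ and $\delta\geq1$. Let $E$ be a tensor product of $m$ kernel bundles of line bundles of degree at least $\delta$ on $\P^n$. If $H^j(\P^n,E(t))\neq0$, then $m\geq(t+2)(\delta/\nu)^{j-1}$.
\end{lemma}

\begin{proof}
By (F1), $E$ is $m$-regular, which settles $j=1$. Let $j\geq2$. By Serre vanishing we may increase $t$ until $H^j(E(t))\neq0$ and $H^j(E(t+1))=0$. We use the construction above with $Y$ a point. The equation of $\cH$ gives a surjection
\[
R^{j-1}\pi_*\big(E(t+1)|_{\cH}\big)\to H^j(E(t))\otimes\O_{\check P}(-1).
\]
Lemma~\ref{lem:moving} yields a product of at most $\nu m/\delta$ kernel bundles on $\P^{n-1}$ whose twist by $t+1$ has non-zero $H^{j-1}$. By induction, $\nu m/\delta\geq(t+3)(\delta/\nu)^{j-2}$.
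\end{proof}

\begin{lemma}\label{lem:roughX}
Let $0\leq n\leq n_1$ and $j\geq\max\{1,f\}$, and suppose $\delta_1,\dots,\delta_m,t\geq\delta\geq e$. Assume either that $t'\geq e$, or that $t'\geq0$ and $j>f$. Then
\[
H^j\big(X,M_{\delta_1}\otimes\dots\otimes M_{\delta_m}\otimes\O(t,t')\big)\neq0\quad\Longrightarrow\quad m\geq c\,\delta^{j-f}e^f.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:second}, there are a subset $I$, of size $u$ say, and an index $0\leq i\leq f$ such that
\[
H^{j-i}\Big(P,\bigotimes_{l\in I}M^P_{\delta_l}\otimes\O(t)\Big)\neq0,\qquad H^i\big(Y,(M^Y)^{\otimes(m-u)}(t'+ue)\big)\neq0.
\]
If $i<j$, Lemma~\ref{lem:roughP} gives $u\geq(\delta/\nu)^{j-i}$. If $i=j$, then $j=f$ and so $t'\geq e$. In both cases $t'+ue\geq e(\delta/\nu)^{j-i}$. It follows that
\[
m\geq(\delta/\nu)^{j-i}(e/\nu)^i,
\]
by Lemma~\ref{lem:roughP} on $Y$ if $i\geq1$, and by $m\geq u$ if $i=0$. Now use $\delta\geq e$ and $j\leq|\nn|$.
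\end{proof}

\section{The Key Step: Lowering $d_1$}\label{sec:key}

In either setting of \S\ref{sec:setup}, put
\[
T^s_m(n,d,t)=H^s\big(\P^n\times Y,\ Q_{m,d}\otimes\O(t,b)\big).
\]
If $s\geq1$ and $t\geq0$, then \eqref{eq:Q} gives
\begin{equation}\label{eq:TK}
T^s_m(n,d,t)\cong H^{s+1}\big(\P^n\times Y,\ \Alt^mM_d\otimes\O(t,b)\big).
\end{equation}
The following proposition says that, on lowering $d$ by one, either the twist $t$ can be raised or $m$ drops by a controlled amount.

\begin{prop}\label{prop:descent}
Let $n\geq1$, $s\geq\max\{1,f\}$ and $e\leq\delta\leq\min\{d-1,\,d-1+t\}$. Suppose that
\begin{equation}\label{eq:small}
T^s_m(n,d,t)\neq0\qquad\text{and}\qquad2nm<c\,\delta^{s+1-f}e^f.
\end{equation}
Then there is an integer $0\leq a<m$ such that $T^s_{m-a}(n,d-1,t)\neq0$ and at least one of the following holds:
\begin{itemize}
\item[(i)] $T^s_{m-a}(n,d-1,t+1)\neq0$;
\item[(ii)] $a\geq c\,\delta^{s-f}e^f$;
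\item[(iii)] the natural map $\Alt^a\ol V_d\otimes H^{s-1}(X,\O(t+1,b))\to T^{s-1}_a(n-1,d,t+1)$ is not surjective.
\end{itemize}
\end{prop}

\begin{proof}
We work on $X\times\check P$, and write $B=\O_X(t,b)$ and $R^j=R^j\pi_*$.

\emph{Step 1: a filtration.} Multiplication by the equation of $\cH$ and the snake lemma give
\[
0\to M_{d-1}\otimes\O_{\check P}(-1)\to M_d\to\mathcal C\to0,\qquad\mathcal C=\ker\big(\pi^*\ol V_d\to L_d|_{\cH}\big).
\]
If $\ell$ is a local equation of $\cH$, then $\pi^*\ol V_d$ has a local frame $v_0,v_1,v_2,\dots$ such that $\ell v_0,v_1,v_2,\dots$ is a frame of $\mathcal C$. In particular $\mathcal C$ is locally free. The bundle $\cE_a=\Alt^a\mathcal C\otimes\O(\cH)$ has a frame consisting of the $v_0\wedge v_J$ and the $v_I/\ell$, where $0\notin I,J$. This gives two exact sequences:
\begin{gather}
0\to\Alt^a\ol V_d\to\cE_a\to\Alt^a\ol M_d\otimes\O_{\cH}(\cH)\to0,\label{eq:E1}\\
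0\to\cE_a\to\Alt^a\ol V_d\otimes\O(\cH)\to\ol Q_{a,d}\otimes\O_{\cH}(\cH)\to0.\label{eq:E2}
\end{gather}
Since $L_d=L_{d-1}\otimes\O(\cH)\otimes\O_{\check P}(-1)$, the bundle $Q_{m,d}\otimes B$ has a filtration $0=F_{-1}\subset F_0\subset\dots\subset F_{m-1}$ with quotients
\[
G_a=F_a/F_{a-1}=Q_{w,d-1}\otimes\cE_a\otimes B\otimes\O_{\check P}(-w),\qquad w=m-a.
\]

\emph{Step 2: two error terms.} On $\cH$ consider
\begin{align*}
\mathcal A&=Q_{w,d-1}\otimes\Alt^a\ol M_d\otimes B\otimes\O_{\cH}(\cH)\otimes\O_{\check P}(-w),\\
\mathcal A'&=\Alt^wM_{d-1}\otimes\ol Q_{a,d}\otimes B\otimes\O_{\cH}(\cH)\otimes\O_{\check P}(-w).
\end{align*}
Each is a direct summand of $\cF\otimes\O_{\check P}(1-w)$, where $\cF$ is as in Lemma~\ref{lem:moving} with $m-1$ factors. The twists are $\O_X(d+t,e+b)$ and $\O_X(d+t+1,e+b)$, respectively. We claim that
\begin{equation}\label{eq:nohom}
\operatorname{Hom}(R^s\mathcal A,\O_{\check P})=\operatorname{Hom}(R^s\mathcal A',\O_{\check P})=0.
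\end{equation}
Otherwise Lemma~\ref{lem:moving} gives a product of at most $2nm/\delta$ kernel bundles on $\ol X$, with one of these twists, having non-zero $H^s$. As $2nm/\delta<c\,\delta^{s-f}e^f$, this contradicts Lemma~\ref{lem:roughX}.

\emph{Step 3: the leading term.} Lemma~\ref{lem:roughX} and \eqref{eq:small} give $T^{s+1}_w(n,d-1,t)=0$. Together with the fiberwise splitting of \eqref{eq:restrict}, they also give $R^{s+1}\mathcal A=0$. By \eqref{eq:E1} we have $R^{s+1}G_a=0$ for all $a$, and so $R^{s+1}F_a=0$ for all $a$. Thus the sequences
\[
R^sF_{a-1}\to R^sF_a\to R^sG_a\to0
\]
are exact. A non-zero functional on $T^s_m(n,d,t)$ gives a non-zero map $R^sF_{m-1}\to\O_{\check P}$. Let $a$ be minimal such that the induced map on $R^sF_a$ is non-zero. That map descends to a non-zero map
\[
\Phi\colon R^sG_a\to\O_{\check P}.
\]
If $T^s_w(n,d-1,t)$ were zero, \eqref{eq:E1} would give $R^sG_a\cong R^s\mathcal A$, contrary to \eqref{eq:nohom}. Hence $T^s_{m-a}(n,d-1,t)\neq0$.

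\emph{Step 4: the three cases.} Suppose (i), (ii) and (iii) all fail. Put
\[
\mathcal D=\ol Q_{a,d}\otimes B\otimes\O_{\cH}(\cH)\otimes\O_{\check P}(-w).
\]
Since (i) fails, the connecting map $\partial\colon R^{s-1}(Q_{w,d-1}\otimes\mathcal D)\to R^sG_a$ from \eqref{eq:E2} is surjective. So $\Phi\partial\neq0$.

Since (ii) fails, Lemma~\ref{lem:roughX} gives $R^s\mathcal D=0$. Tensoring \eqref{eq:Q} with $\mathcal D$ therefore gives an exact sequence
\[
\Alt^wV_{d-1}\otimes R^{s-1}\mathcal D\xrightarrow{\ \iota\ }R^{s-1}(Q_{w,d-1}\otimes\mathcal D)\to R^s\mathcal A'\to0.
\]
By naturality, $\partial\iota$ factors through the tensor product of $\Alt^wV_{d-1}$ with the connecting map
\[
R^{s-1}\mathcal D\to R^s\big(\cE_a\otimes B\otimes\O_{\check P}(-w)\big)
\]
of \eqref{eq:E2}. Since (iii) fails, this connecting map is zero. So $\Phi\partial$ descends to a non-zero map $R^s\mathcal A'\to\O_{\check P}$, contrary to \eqref{eq:nohom}.
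\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{The end of a row}
We first apply the recursion with $Y$ a point. Recall that $t_1=-n_1-1-b_1$.

\begin{lemma}\label{lem:point}
Let $f=0$ and $\tau=1/c$. There is an integer $A=A(\nn,\bb)$ with the following property. If $n\leq n_1$, $d\geq A$, $t\geq t_1$ and $T^s_m(n,d,t)\neq0$, then
\[
m\geq\binom xs,\qquad\text{where } x=d+\min\{t,\tau\}-A-\tau.
\]
\end{lemma}

\begin{proof}
Choose $A$ so large that, for $d\geq A$, the number $\delta=\lceil d/2\rceil$ satisfies $\delta\leq d-1+t_1$ and $c\,\delta^{j+1}\geq2n_1d^j$ for $0\leq j\leq n_1$.

We use induction on $s$, and then on $d$. For $s=0$ the claim is $m\geq1$, which holds because $Q_{0,d}=0$. Let $s\geq1$, so that $1\leq s\leq n$. If $d=A$, then $x\leq0$ and there is nothing to prove. If $t\geq\tau$, then \eqref{eq:TK} and Lemma~\ref{lem:roughP} give $m\geq d^s\geq\binom xs$.

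So we may assume $d>A$, $t<\tau$ and $m<d^s$. Then Proposition~\ref{prop:descent} applies. In case (i), the pair $(d-1,t+1)$ has the same value of $x$, and $m\geq m-a\geq\binom xs$ by induction on $d$.

In the other cases, $m-a\geq\binom{x-1}{s}$ by induction on $d$. In case (ii), $a\geq d^{s-1}\geq\binom{x+1}{s-1}$. In case (iii), $T^{s-1}_a(n-1,d,t+1)\neq0$, and $a\geq\binom{x+1}{s-1}$ by induction on $s$. Now apply \eqref{eq:pascal}.
\end{proof}

From now on $(f,e,b)=(n_2,d_2,b_2)$.

\begin{proof}[Proof of Theorem~\ref{thm:van}(1)]
Write $d=d_1$ and $k=n_1-q\geq1$, and assume $d/e$ is large. Suppose $K_{p,q}(\nn,\bb;\dd)\neq0$, and put $m=r+1-p-q\leq r-p$. By \eqref{eq:dual} and \eqref{eq:second}, there are $1\leq u\leq m$ and $0\leq i\leq f$ with
\[
H^{k+f-i}\big(P,\Alt^{u-1}M_d^P(d+t_1)\big)\neq0,\qquad H^i\big(Y,(M^Y)^{\otimes(m-u)}(ue+t_2)\big)\neq0.
\]

Suppose $i<f$. Lemma~\ref{lem:roughP} on $P$ gives $u\geq c_1d^{k+f-i}$, where $c_1,c_2$ denote positive constants depending only on $\nn$ and $\bb$. In particular $ue+t_2\geq ue/2$. Applying the same lemma on $Y$ if $i\geq1$, we get
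\[
m\geq c_2\,d^{k+f-i}e^i\geq c_2\,(d/e)\,d^ke^f\geq Nd^k,
\]
which is more than we need.

Suppose $i=f$. By Serre duality there is a non-zero map $\O_Y(ue-b_2)\to((M^Y)^*)^{\otimes(m-u)}$. By (F2), the target is semistable of slope $(m-u)e/(N-1)$. Since $b_2<e$, we get $m-u\geq(N-1)(u-1)$, and so $m\geq N(u-1)$. Lemma~\ref{lem:point}, applied to the group on $P$, gives $u\geq\binom{d+t_1-A-\tau}{k}$. Hence $r-p\geq N\binom{d-C}{k}$ for a suitable $C$.
\end{proof}

\subsection{The beginning of a row}
Now let $q>n_2$. Here case (i) of Proposition~\ref{prop:descent} may occur many times. We therefore prove a bound that depends only on $d+t$ and allows $t$ to be as large as $d$. Fix $C_0=C_0(\nn,\bb)$ with $\gamma\leq C_0e^{f-1}$, and fix an integer $A_0\geq\max\{1,C_0/c\}$.

\begin{prop}\label{prop:left}
Assume $e\geq2n_14^{n_1}C_0/c$. Let $0\leq k\leq q-f$ and $n=|\nn|-q+k$. Let $d\geq A_0e$ and $b_1+q-f-k\leq t\leq d+1$. If $H^{k+f}\big(\P^n\times Y,\Alt^mM_d\otimes\O(t,b)\big)\neq0$, then
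\[
m\geq\gamma\binom xk,\qquad\text{where }x=d+t-3A_0e.
\]
\end{prop}

\begin{proof}
We use induction on $k$, and then on $d$.

Let $k=0$. We must show $m\geq\gamma$. By \eqref{eq:first}, there are $u\leq m$ and $i\leq f$ with
\[
H^{f-i}\big(P,(M_d^P)^{\otimes(m-u)}(t+ud)\big)\neq0,\qquad H^i\big(Y,\Alt^uM^Y(b)\big)\neq0.
\]
If $i=f$, then $u\geq\gamma$ by (F3). In the remaining cases we use Lemma~\ref{lem:roughP}.
\begin{itemize}
\item If $1\leq i<f$, then $u\geq(e/\nu)^{i-1}$, and so $m\geq ud(d/\nu)^{f-i-1}\geq c\,de^{f-2}\geq\gamma$.
\item If $i=0$ and $f\geq2$, then $m\geq(d/\nu)^{f-1}\geq c\,de^{f-2}\geq\gamma$.
\item If $i=0$ and $f=1$, then $n\geq1$, so $q\leq n_1$. Hence $m\geq t+2\geq b_1+q+1\geq\gamma$.
\end{itemize}

Let $k\geq1$. If $d=A_0e$, then $x\leq0$ and there is nothing to prove. So let $d>A_0e$. As $x+1\leq2d$, we may assume $m<\gamma(2d)^k$. The hypothesis on $e$ gives
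\begin{equation}\label{eq:slack}
2n_1\gamma(2d)^j\leq c\,(d-1)^je^f\qquad(0\leq j\leq n_1).
\end{equation}
If $t\geq d$, then Lemma~\ref{lem:roughX} gives $m\geq c\,d^ke^f$, contradicting \eqref{eq:slack}. Thus $t<d$.

By \eqref{eq:TK} and \eqref{eq:slack}, Proposition~\ref{prop:descent} applies with $s=k+f-1$ and $\delta=d-1$. In case (i), the pair $(d-1,t+1)$ satisfies our hypotheses and has the same value of $x$. So $m\geq m-a\geq\gamma\binom xk$ by induction on $d$.

In the other cases, $m-a\geq\gamma\binom{x-1}{k}$ by induction on $d$. By \eqref{eq:pascal}, it suffices to show $a\geq\gamma\binom{x+1}{k-1}$. In case (ii) this follows from \eqref{eq:slack} with $j=k-1$.

In case (iii), note that $H^{s-1}(X,\O(t+1,b))$ surjects onto $H^{s-1}(\ol X,\O(t+1,b))$. So \eqref{eq:Q} on $\ol X$ shows that
\[
H^{k-1+f}\big(\ol X,\Alt^a\ol M_d\otimes\O(t+1,b)\big)\neq0.
\]
The data $(k-1,n-1,d,t+1)$ satisfy our hypotheses, and induction on $k$ gives the required bound on $a$.
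\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}(2)]
Combine \eqref{eq:K} with Proposition~\ref{prop:left} for $k=q-n_2$, $d=d_1$, $t=b_1$ and $m=p+q$. Any $C\geq\max\{3A_0,\,2n_14^{n_1}C_0/c\}$ works.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bounds on $r-p_q^+$ and $p_q^-$ come from Theorem~\ref{thm:van}. Theorem~\ref{thm:nonvan} gives the upper bounds
\begin{align*}
r-p_q^+&\leq\beta_{q,0}=\frac{Nd_1^k}{k!}+O(Nd_1^{k-1}),&&k=n_1-q,\\
p_q^-&\leq\alpha_{k,n_2}=\left(N-\binom{d_2-b_2-1}{n_2}\right)\frac{d_1^k}{k!}+O(Nd_1^{k-1}),&&k=q-n_2.
\end{align*}
If $n_2=1$ and $q\leq n_1$, we also have $p_q^-\leq\alpha_{q,0}=(b_1+q+1)d_1^k/k!+O(d_1^{k-1})$, with $k=q-1$. Since $N=O(\gamma d_2)$, the corollary follows.
\end{proof}

\subsection{The bounded ends}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $d=d_1$, and let $\rho\colon\P^{\nn}\to P=\P^{n_1}$ be the projection. Since \eqref{eq:first} splits on fibers, $R^i\rho_*\big(\Alt^mM_d\otimes\O(\bb)\big)$ has a filtration with quotients
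\[
\Alt^{m-u}(M_d^P\otimes W)(b_1+ud)\otimes H^i\big(Y,\Alt^uM^Y(b_2)\big),\qquad0\leq u\leq m.
\]
Let $m$ be bounded and $d\gg0$. By Lemma~\ref{lem:roughP}, the quotients with $u\geq1$ have no higher cohomology. The quotient with $u=0$ is zero unless $i=0$, and it has no cohomology in degrees $\geq2$. For $q\geq2$, the Leray spectral sequence therefore gives
\[
H^q\big(\Alt^mM_d\otimes\O(\bb)\big)=H^0\big(R^q\rho_*(\Alt^mM_d\otimes\O(\bb))\big).
\]
If $q\leq n_2$, this direct image is zero for $m<v_q^-+q$. For $m=v_q^-+q$ it is a non-empty sum of copies of $\O(b_1+md)$. Hence $p_q^-=v_q^-$.

Similarly, $R^i\rho_*(Q_{m,d}\otimes\O(t_1,t_2))$ has a filtration with quotients
\[
\Alt^{m-u}(M_d^P\otimes W)(t_1+ud)\otimes H^i\big(Y,\Alt^{u-1}M^Y(d_2+t_2)\big),\qquad1\leq u\leq m,
\]
and none of these has higher cohomology. Let $q\geq n_1$. By the same argument, the least $m$ with $H^{|\nn|-q}(Q_{m,d}\otimes\O(t_1,t_2))\neq0$ equals the least $u$ with $H^{|\nn|-q}\big(Y,\Alt^{u-1}M^Y(d_2+t_2)\big)\neq0$. By \eqref{eq:dual} and its analogue on $Y$, this says
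\[
r+1-p_q^+-q=N-v^+_{q-n_1}-(q-n_1).\qedhere
\]
\end{proof}

\begin{thebibliography}{EEL16}

\bibitem[Bru19]{Bruce} J.~Bruce, \emph{Asymptotic syzygies in the setting of semi-ample growth}, arXiv:1904.04944.

\bibitem[EEL16]{EEL} L.~Ein, D.~Erman and R.~Lazarsfeld, \emph{A quick proof of nonvanishing for asymptotic syzygies}, Algebr. Geom. \textbf{3} (2016), 211--222.

\bibitem[EL12]{EL12} L.~Ein and R.~Lazarsfeld, \emph{Asymptotic syzygies of algebraic varieties}, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem[EL16]{EL16} L.~Ein and R.~Lazarsfeld, \emph{Syzygies of projective varieties of large degree: recent progress and open problems}, arXiv:1605.07477.

\bibitem[Fle84]{Flenner} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[Gre84]{Green} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

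\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lem17]{Lemmens} A.~Lemmens, \emph{On the $n$-th row of the graded Betti table of an $n$-dimensional toric variety}, arXiv:1701.01393.

\bibitem[OP01]{OP} G.~Ottaviani and R.~Paoletti, \emph{Syzygies of Veronese embeddings}, Compositio Math. \textbf{125} (2001), 31--37.

\bibitem[Par21]{Park1} J.~Park, \emph{Asymptotic vanishing of syzygies of algebraic varieties}, arXiv:2110.12419.

\bibitem[Par23]{Park2} J.~Park, \emph{Asymptotic nonvanishing of syzygies of algebraic varieties}, arXiv:2305.15802.

\end{thebibliography}

\end{document}
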